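\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{art}[prop]{}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ol}{\overline}
\newcommand{\scr}{\mathscr}
\newcommand{\fr}{\mathfrak}
\newcommand{\Ocal}{{\mathscr O}}
\newcommand{\Lcal}{{\mathscr L}}
\newcommand{\Mcal}{{\mathscr M}}
\newcommand{\Ncal}{{\mathscr N}}
\newcommand{\pdop}{{\mathbb P}}
\newcommand{\tdop}{{\mathbb T}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\red}{{\rm red}}

\begin{document}
\title{Projective equivariant compactification\\ of arbitrary quasi-projective schemes}
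\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every action of an algebraic group on a quasi-projective scheme extends to a projective compactification. The scheme may be non-normal or non-reduced, and the group need not be smooth, connected or affine. The same holds over any ring for smooth affine groups with connected fibers, and in particular for quasi-projective toric varieties over valuation rings of any rank. This removes the normality hypothesis from the projective completion theorems of Sumihiro and Brion.
\end{abstract}

\section{Introduction}

A quasi-projective scheme has many projective compactifications, and a group acting on the scheme will not act on most of them. Finding one on which it does act is a basic problem about transformation groups. It is the step that makes fixed point theorems, Hilbert schemes and intersection theory available for the study of an action.

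For normal varieties the answer is known. Sumihiro proved that a normal quasi-projective variety with an action of a connected linear group embeds equivariantly into the projective space of a representation \cite{sumihiro1}. He extended this to base schemes in \cite{sumihiro2}, again under normality assumptions. Brion treated all smooth connected groups over a field, using projective bundles over abelian varieties \cite[Theorem 2]{brion-normal}. He also constructed projective equivariant compactifications of arbitrary homogeneous spaces \cite{brion-structure}. Over a valuation ring of rank one, Soto proved that every normal toric variety, quasi-projective or not, has a proper equivariant compactification \cite{soto}. Friedenberg showed that a normal one exists after a finite extension of the valuation ring \cite{friedenberg}.

The embedding theorems behind these results are false without normality. The multiplicative group acts on the nodal cubic, but no ample line bundle is linearizable and the node has no invariant affine neighborhood. Nor can one simply compactify the normalization and glue back, see Example \ref{examples}. Yet non-normal schemes are hard to avoid. They occur as orbit closures and as special fibers of degenerations, and the toric varieties over valuation rings introduced by Gubler \cite{gubler} are allowed to be non-normal.

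We prove that, although the embedding theorems fail, their consequence for compactifications holds with no hypothesis on the singularities.

\begin{theorem}\label{main1}
Let $G$ be a group scheme of finite type over a field $k$, acting on a quasi-projective $k$-scheme $X$. Then there is an equivariant open immersion of $X$, with schematically dense image, into a projective $G$-scheme $\ol X$. If $G$ is connected and $L$ is an ample line bundle on $X$, then $\ol X$ can be chosen so that a positive power of $L$ extends to an ample line bundle on $\ol X$.
\end{theorem}

\begin{theorem}\label{main2}
Let $R$ be a ring and let $G$ be a smooth affine group scheme over $R$ with connected fibers. Let $X$ be a $G$-scheme of finite presentation over $R$ with an ample line bundle $L$. Then there is an equivariant open immersion of $X$, with schematically dense image, into a projective $G$-scheme over $R$ on which a positive power of $L$ extends to an ample line bundle.
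\end{theorem}

Let $\tdop$ be a split torus over a valuation ring. Following \cite{gubler}, we call an integral, separated and flat $\tdop$-scheme of finite type a \emph{$\tdop$-toric variety} if it contains the generic fiber of $\tdop$, with its translation action, as an open subset of its own generic fiber.

\begin{corollary}\label{toric}
Over a valuation ring of any rank, every quasi-projective $\tdop$-toric variety, normal or not, is an invariant open subscheme of a projective $\tdop$-toric variety.
\end{corollary}

We do not know these statements from the literature even for $G=\mathbb G_m$ acting on a complex variety. They concern quasi-projective schemes only, so they do not include the theorem of \cite{soto} for varieties that are not quasi-projective.

The proof uses a substitute for linearizations. We fix generating sections of $L$ and measure their order of vanishing at infinity, not along a given valuation but along its generic translate under $G$. This gives a height function for every extension of $L$ to an equivariant compactification. It makes sense even when the translates of $L$ are not isomorphic. On a normal scheme there is an ample extension of height zero. We show by noetherian induction that on any scheme there is one of non-positive height. The inequality is what makes the induction work, because it allows sections on the conductor to be extended to the compactified normalization.

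Several ingredients are classical. Generic translates of valuations go back to Sumihiro \cite{sumihiro1} and Luna--Vust \cite{luna-vust}. Our treatment of normal schemes is a version of the theorems of Sumihiro and Brion in which we keep track of given sections. It uses Raynaud's idea of studying a line bundle through its pull-back to the group \cite{raynaud}. Extending a compactification across a nilpotent thickening is a step in the proof of Nagata's theorem for algebraic spaces \cite{clo}. The Frobenius reduction to smooth groups is the one used in \cite{brion-structure}.

The paper is organized as follows. In \S 2 we define models and their heights. In \S 3 we construct models of height zero on normal schemes, and we give a criterion for descending an equivariant compactification along a finite surjection. In \S 4 we carry out the induction and deduce the results above.

\begin{center}
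{\it Notation}
\end{center}

Unless we say otherwise, schemes are separated and of finite type over a ring $R$, and products are taken over $R$. For a $G$-scheme $X$, we write $a,p\colon G\times X\to X$ for the action and the projection. Tensor powers of a line bundle $L$ are written $L^n$, and $X_u$ is the open set where a section $u$ does not vanish.

A \emph{compactification} of $X$ is a projective $R$-scheme $\ol X$ containing $X$ as a schematically dense open subscheme. It is \emph{equivariant} if $a$ extends to a morphism $G\times\ol X\to\ol X$. Our groups are flat, so such an extension is unique and is an action. For the same reason, the schematic closure of an invariant subscheme is invariant.

\section{Models and their heights}

In this section we set up the valuative language used in the proof. We begin with the two difficulties mentioned in the introduction.

\begin{example}\label{examples}
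Let $C$ be obtained from $\pdop^1_k$ by identifying $0$ and $\infty$, with its action of $\mathbb G_m$. For any linearization of $\Ocal_{\pdop^1}(d)$, the weights at $0$ and $\infty$ differ by $d$. Hence no line bundle of non-zero degree on $C$ is linearizable.

Now let $X=C\times\mathbb G_m^2$. The blow-up $\ol Y$ of $\pdop^1\times\pdop^2$ at a fixed point of $\{0\}\times\pdop^2$ is a toric compactification of the normalization of $X$. It is not the normalization of any compactification of $X$. Otherwise the closures of $\{0\}\times\mathbb G_m^2$ and $\{\infty\}\times\mathbb G_m^2$ in $\ol Y$ would be normalizations of the same surface, but they are not isomorphic.
\end{example}

\begin{art}\label{setting}
Until the end of the proof of Proposition \ref{induction}, we are in one of two situations.
\begin{itemize}
\item[(A)] $R$ is a finitely generated $\mathbb Z$-algebra, and $G$ is smooth and affine with connected fibers.
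\item[(B)] $R=k$ is an algebraically closed field, and $G$ is smooth and connected.
\end{itemize}
In both, $R$ is a noetherian Nagata ring and the fibers of $G$ are geometrically integral.

For a morphism $f\colon X\to P$, the \emph{normalization of $P$ in $X$} is the spectrum of the integral closure of $\Ocal_P$ in $f_*\Ocal_X$. It commutes with smooth base change. It is finite over $P$ if $X$ is reduced, but in general it is not of finite type. If $f$ is quasi-finite, then by Zariski's main theorem $X$ is open in it, and also open in some finite $P$-scheme. For these facts see \cite[Tags 03GV, 03GR, 02LR, 05K0]{stacks}.

Since $G$ is smooth, an action on $X$ induces actions on $X_\red$ and on its normalization. If $f$ is equivariant, then $G$ acts on the normalization of $P$ in $X$. We also use that, for any flat group scheme of finite type, an equivariant quasi-coherent sheaf on a noetherian scheme is the filtered union of its invariant coherent subsheaves \cite[Proposition 15.4]{lmb}.
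\end{art}

\begin{art}\label{test}
A \emph{test point} of $X$ is an $R$-morphism $x\colon\Spec K\to X$, where $K$ is the fraction field of a discrete valuation ring $V$ which is an $R$-algebra. We say that $x$ is \emph{at infinity} if it does not extend to $\Spec V\to X$. For a compactification $\ol X$, it extends uniquely to $\ol x\colon\Spec V\to\ol X$. We write $v_x(\fr a)\in\mathbb Z_{\geq0}\cup\{\infty\}$ for the order along $\ol x$ of an ideal sheaf $\fr a$ on $\ol X$. The following facts are standard.
\begin{itemize}
\item[(i)] Let $U$ be a dense open subset of a noetherian scheme. Then every point outside $U$ is the center of a discrete valuation ring whose generic point maps to $U$.
\item[(ii)] A test point lifts along a finite surjection, after replacing $V$ by a discrete valuation ring dominating it.
\item[(iii)] Let $\fr a\subset\fr c$ be ideal sheaves on a noetherian scheme $Z$. Suppose they have the same order along every discrete valuation ring $\Spec V\to Z$ whose generic point maps to a generic point of $Z$. Then $\fr c^M=\fr a\,\fr c^{M-1}$ for all large $M$.
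\end{itemize}
The last one is the valuative criterion for integral dependence \cite[Theorem 6.8.3 and Corollary 1.2.5]{hs}.

Let $X$ be a $G$-scheme and $x$ a test point. The local ring $\widehat V$ of $G_V$ at the generic point of its special fiber is a discrete valuation ring, with the same uniformizer as $V$. The \emph{generic translate} of $x$ is the test point $\widehat x=gx$, where $g\in G(\widehat V)$ is the tautological point.
\end{art}

\begin{definition}
A \emph{polarized $G$-scheme} is a $G$-scheme $X$ together with a line bundle $L$ and generating sections $s_1,\ldots,s_r$ of $L$ such that the morphism $X\to\pdop^{r-1}$ is quasi-finite. We impose no compatibility between $L$ and the action.
\end{definition}

A polarization pulls back along finite equivariant morphisms, and we keep the letters $L$ and $s_i$ for the pull-backs.

\begin{definition}
A \emph{model of degree $n>0$} of a polarized $G$-scheme $X$ consists of an equivariant compactification $\ol X$, a line bundle $\Lcal$ on $\ol X$ and an isomorphism $\Lcal|_X\simeq L^n$. It is \emph{ample} if $\Lcal$ is ample.

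For a test point $x$ and $e\in x^*L$, let $\ord_x(e;\Lcal)$ be $1/n$ times the valuation of $e^n$ with respect to the lattice $\ol x^*\Lcal$. The \emph{height} of the model is the function
\[ h_\Lcal(x):=\min_i\ \ord_{\widehat x}(s_i;\Lcal)\in\mathbb Q. \]
The model is \emph{bounded} if $h_\Lcal(x)\leq0$ for every test point $x$.
\end{definition}

Passing to a power of $\Lcal$ does not change the height. Replacing $L$ and the $s_i$ by their $m$-th powers multiplies it by $m$. We make both replacements freely.

The next lemma says that heights compare two models at every test point, and not only at generic translates.

\begin{lemma}\label{compare}
Let $E\to Y$ and $E\to D$ be equivariant morphisms of polarized $G$-schemes, such that the polarization of $E$ is the pull-back of each of the other two. Let $(\ol Y,\Lcal)$ and $(\ol D,\Mcal)$ be models. For a test point $x$ of $E$ and a non-zero $e\in x^*L$, put
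\[ \delta(x):=\ord_x(e;\Lcal)-\ord_x(e;\Mcal). \]
Then $\delta(x)=h_\Lcal(x)-h_\Mcal(x)$, and $\delta(gx)=\delta(x)$ for every $g\in G(V)$.
\end{lemma}

\begin{proof}
The number $\delta(x)$ does not depend on $e$. We may assume that both models have degree $n$. The orbit map $G_K\to E$ of $x$ extends to morphisms from $G_V$ to $\ol Y$ and to $\ol D$. The pull-backs of $\Lcal$ and $\Mcal$ are line bundles on the regular scheme $G_V$, identified over $G_K$. So they differ by a multiple of the special fiber, which is a prime divisor cut out by a uniformizer of $V$. This multiple can be computed along any section of $G_V$, and also at $\widehat V$. Hence $\delta(gx)=\delta(x)=\delta(\widehat x)$. Taking for $e$ the non-zero values of the $s_i$ at $\widehat x$ gives $\delta(\widehat x)=h_\Lcal(x)-h_\Mcal(x)$.
\end{proof}

\begin{lemma}\label{strict}
Suppose that $X$ has a bounded ample model. Then it has a bounded ample model $(\ol X,\Lcal)$ such that $\ol X\setminus X$ is the support of an effective Cartier divisor and $h_\Lcal(x)<0$ for all test points $x$ at infinity.
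\end{lemma}

\begin{proof}
Let $(\ol X_0,\Lcal_0)$ be a bounded ample model of degree $n$. The reduced boundary is invariant, because $G$ is smooth. So its blow-up $\pi\colon\ol X\to\ol X_0$ is an equivariant compactification. Let $\fr j$ be the ideal of the exceptional divisor. For large $N$, the line bundle $\Lcal=\fr j\otimes\pi^*\Lcal_0^N$ is ample, and
\[ h_\Lcal(x)=h_{\Lcal_0}(x)-\frac{v_{\widehat x}(\fr j)}{nN}. \]
If $x$ is centered in the boundary, then so is $\widehat x$, and $v_{\widehat x}(\fr j)>0$.
\end{proof}

\section{Normal schemes and finite descent}

This section contains the two constructions of compactifications that we need. The first starts from the linearization theorem for normal schemes, see \cite{sumihiro1,sumihiro2,raynaud}. We recall its proof, since our schemes need not be flat over $R$.

\begin{lemma}\label{linearization}
Let $H$ be a smooth affine group scheme over $R$ with connected fibers, acting on a normal integral scheme $Y$. Then every line bundle $L$ on $Y$ has an $H$-linearizable positive power.
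\end{lemma}

\begin{proof}
Let $F$ be the function field of $Y$. The group $\Pic(H_{\ol F})$ is finite \cite{fi}, so $\Pic(H_F)$ is torsion by taking norms. After replacing $L$ by a power, $N=a^*L\otimes p^*L^{-1}$ is therefore trivial on the generic fiber of $p$. As $p$ is smooth with integral fibers, $N$ is given by the pull-back of a Weil divisor on $Y$. This divisor is Cartier by faithfully flat descent. Restricting to the unit section shows that $N$ is trivial.

Choose an isomorphism $a^*L\simeq p^*L$ which is the identity along the unit section. Its failure to satisfy the cocycle condition is a unit on $H\times H\times Y$, equal to $1$ on $1\times H\times Y$ and on $H\times1\times Y$. By Rosenlicht's theorem \cite{rosenlicht}, a unit on a smooth connected group with value $1$ at the identity is a character. So our unit restricts to the trivial character of $H_F\times_F H_F$, and hence it is $1$.
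\end{proof}

\begin{prop}\label{normal}
Every normal polarized $G$-scheme $Y$ has an ample model whose height is identically zero.
\end{prop}

\begin{proof}
The connected components of $Y$ are invariant, so we may assume that $Y$ is integral. After passing to a power of the polarization, we will construct a projective $G$-scheme $Q$, an ample line bundle $\Lcal$ on $Q$ with sections $t_1,\ldots,t_r$, and an equivariant morphism $\iota\colon Y\to Q$, such that
\begin{itemize}
\item[(1)] $\iota^*\Lcal=L$ and $\iota^*t_i=s_i$;
\item[(2)] for every field $\kappa$ and every $y\in Q(\kappa)$, some $t_i$ has non-zero pull-back under the orbit map $G_\kappa\to Q$ of $y$.
\end{itemize}
This is enough. By (1), the morphism $\iota$ is quasi-finite. So the normalization of $Q$ in $Y$, with the pull-back of $\Lcal$, is an ample model. The $s_i$ extend to it. By (2), they do not all vanish at the center of a generic translate. Hence the height is zero.

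\emph{Situation} (A). By Lemma \ref{linearization} we may assume that $L$ is linearized. Put $C=\Ocal(G)$, and let
\[ \Delta\colon H^0(Y,L)\to C\otimes_R H^0(Y,L) \]
be the coaction. Since $G$ is smooth and affine with geometrically integral fibers, $C$ is a projective $R$-module \cite[Premi\`ere partie, Proposition 3.3.1]{rg}. Let $W$ be the $R$-span of the elements $(\lambda\otimes1)\Delta(s_i)$, for $\lambda\in\Hom_R(C,R)$. It contains the $s_i$. It is finitely generated, because each $\Delta(s_i)$ is a finite sum of tensors and $R$ is noetherian. A dual basis of $C$ shows that $\Delta(s_i)\in C\otimes W$, and then $W$ is a subcomodule by coassociativity.

Take $Q=\operatorname{Proj}\operatorname{Sym}W$ and $\Lcal=\Ocal(1)$, and let $t_i$ be the section given by $s_i\in W$. Then (1) holds. A point $y\in Q(\kappa)$ is given by a non-zero linear map $y\colon W\to\kappa$, and $t_i$ pulls back to $(1\otimes y)\Delta(s_i)\in C\otimes\kappa$. If all these were zero, then $y$ would vanish on the generators of $W$. This proves (2).

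\emph{Situation} (B). By Chevalley's theorem there is a smooth connected affine normal subgroup $H$ of $G$ such that $A=G/H$ is an abelian variety. Let $q\colon G\to A$ be the quotient map. We may assume that $L$ is $H$-linearized. Then $a^*L$ is linearized for the action of $H$ on $G\times Y$ by left multiplication on $G$. So it descends to a line bundle $N$ on $A\times Y$.

The action $\gamma\cdot(g,y)=(g\gamma^{-1},\gamma y)$ of $G$ commutes with that of $H$ and leaves the morphism $a$ invariant. Hence $N$ is $G$-linearized, and the sections $a^*s_i$ define a $G$-equivariant homomorphism
\[ \sigma\colon N^{-1}\to\pr_A^*(q_*\Ocal_G)^{\oplus r}. \]
Here $G$ acts on $G$ and on $A$ by right translations. The map $\sigma$ factors through $\pr_A^*\scr E$ for some invariant coherent subsheaf $\scr E\subset(q_*\Ocal_G)^{\oplus r}$. This sheaf is locally free, since $G$ acts transitively on $A$. As the $s_i$ generate $L$, the map $\sigma$ is non-zero, and therefore injective, on every fiber $A\times\{y\}$. So its cokernel in $\pr_A^*\scr E$ is flat over $Y$, and we get an equivariant morphism $\iota$ from $Y$ to the Quot scheme of $\scr E$.

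Consider the open subscheme of the Quot scheme over which the universal subsheaf $\scr S$ is invertible. It satisfies the valuative criterion of properness. Indeed, a line bundle on $A_K$ extends to the regular scheme $A_V$, and a non-zero map from it to $\scr E_K$ can be scaled so that it extends and is non-zero on the special fiber. Hence the connected component $Q$ of this open subscheme which contains $\iota(Y)$ is a projective $G$-scheme.

The inclusion of $\scr S$ gives sections $\tau_1,\ldots,\tau_r$ of $(q\times1)^*\scr S^{-1}$ on $G\times Q$. On no fiber $G\times\{y\}$ are they all zero. Their common zero locus is invariant under $(g,y)\mapsto(g\gamma^{-1},\gamma y)$. For $b\in A(k)$ put $\Lcal_b=\scr S^{-1}|_{\{b\}\times Q}$. Then $\Lcal=\Lcal_0$ and $t_i=\tau_i|_{\{1\}\times Q}$ satisfy (1) and (2).

It remains to see that $\Lcal$ is ample. Since $Q$ is connected, there are a line bundle $N_0$ on $A$ and a morphism $\phi$ from $Q$ to the dual abelian variety with
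\[ \scr S^{-1}\simeq\pr_A^*N_0\otimes(1\times\phi)^*\scr P\otimes\pr_Q^*\Lcal, \]
where $\scr P$ is the Poincar\'e bundle. It follows that $\Lcal_b\otimes\Lcal_{-b}\simeq\Lcal^2$. Given $y\in Q(k)$ and a general $g\in G(k)$, there are $i,j$ with $\tau_i(g,y)\neq0$ and $\tau_j(g^{-1},y)\neq0$. Their product is a section of $\Lcal^2$ which does not vanish at $y$. So $\Lcal^2$ is globally generated.

Let $B\to Q$ be a morphism from a smooth connected projective curve on which $\Lcal$ has degree zero. Then every $\Lcal_b$ has degree zero on $B$. For general $b$ it has a non-zero section there, so it is trivial. By the seesaw theorem, $\scr S|_{A\times B}$ is the pull-back of a line bundle $\scr S_0$ on $A$. Every homomorphism $\pr_A^*\scr S_0\to\pr_A^*\scr E$ on $A\times B$ comes from $A$, so $B\to Q$ is constant. Thus the morphism defined by $\Lcal^2$ is finite, and $\Lcal$ is ample.
\end{proof}

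The second construction reduces our problem to finding suitable sections on $X$. Their span does not have to be invariant in any sense.

\begin{prop}\label{descent}
Let $X$ be a polarized $G$-scheme, let $\nu\colon Y\to X$ be a finite surjective equivariant morphism, and let $(\ol Y,\Ncal)$ be a bounded model of $Y$ of degree $n$. Suppose that $t_0,\ldots,t_m\in H^0(X,L^n)$ define a quasi-finite morphism $f\colon X\to\pdop^m$, and that the $\nu^*t_j$ extend to generating sections of $\Ncal$. Then $X$ has a bounded ample model.
\end{prop}

\begin{proof}
We will construct an equivariant compactification of $X$ to which $f$ extends as a finite morphism. The pull-back $\Lcal$ of $\Ocal(1)$ then gives an ample model. To see that it is bounded, lift a test point $x$ of $X$ to a test point $y$ of $Y$, using \ref{test}(ii). Then $\widehat y$ lies over $\widehat x$, and at both points the lattice is generated by the $t_j$. So $h_\Lcal(x)$ is a positive multiple of $h_\Ncal(y)\leq0$.

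By Zariski's main theorem there is a compactification $j\colon X\to Z$, in general not equivariant, such that $f$ extends to a finite morphism $Z\to\pdop^m$.

\emph{Step 1. The schematic closure $\Gamma\subset G\times Z\times Z$ of the graph of $a$ is finite over $G\times Z$.}
Let $\varphi\colon\ol Y\to\pdop^m$ be the extension of $f\circ\nu$, so that $\varphi^*\Ocal(1)=\Ncal$. Let $W$ be the image of the proper morphism
\[ G\times\ol Y\to G\times\pdop^m\times\pdop^m,\qquad(g,y)\mapsto(g,\varphi(y),\varphi(gy)). \]
The fiber of $W$ over a geometric point $(g,b)$ of $G\times\pdop^m$ is $\varphi(g\varphi^{-1}(b))$. The bundle $\Ncal$ has degree zero on every curve in $\varphi^{-1}(b)$. The fibers of $G$ are geometrically connected, so it also has degree zero on all translates of such a curve. Hence $\varphi\circ g$ contracts every curve in the projective scheme $\varphi^{-1}(b)$, and the fiber of $W$ is finite.

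Since $\nu$ is surjective and $W$ is closed, the finite morphism $\Gamma\to G\times\pdop^m\times\pdop^m$ has image in $W$. Therefore the proper morphism $\Gamma\to G\times Z$ is quasi-finite, hence finite.

\emph{Step 2. The action extends to the normalization $\widetilde Z=\Spec\scr A$ of $Z$ in $X$.}
By smooth base change, $G\times\widetilde Z$ is the normalization of $G\times Z$ in $G\times X$. By Step 1 it maps to $\Gamma$. So $a$ extends to a morphism $G\times\widetilde Z\to Z$. A local section of $\scr A$ pulls back under $a$ to a function on an open subset of $G\times X$. This function is integral over $\Ocal_{G\times\widetilde Z}$, so it is a local section of $\Ocal_{G\times\widetilde Z}$. Thus our morphism lifts to $G\times\widetilde Z\to\widetilde Z$. It is an action by schematic density.

If $X$ is reduced, then $\widetilde Z$ is finite over $Z$ and we are done.

\emph{Step 3. Approximation of $\widetilde Z$.}
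Let $\fr n$ be the nilradical of $\scr A$. It is nilpotent, because $\scr A\subset j_*\Ocal_X$. It is invariant, because $G$ is smooth. The algebra $\scr A/\fr n$ lies in the integral closure of $\Ocal_Z$ in $j_*\Ocal_{X_\red}$, so it is coherent. Replacing $Z$ by the spectrum of a coherent subalgebra of $\scr A$, we may assume that $\scr A/\fr n=\Ocal_{Z_\red}$.

Put $\scr A_i=\scr A/\fr n^i$. For a quasi-coherent $\Ocal_Z$-subalgebra $\scr B\subset\scr A_i$, the schemes $\Spec\scr B$ and $G\times\Spec\scr B$ have reductions $Z_\red$ and $G\times Z_\red$. Call $\scr B$ \emph{stable} if the comorphism $a^\sharp\colon a^{-1}\scr A_i\to p^*\scr A_i$ sends $a^{-1}\scr B$ into $p^*\scr B$. In this case the action descends to $\Spec\scr B$. We construct coherent stable subalgebras $\scr B_i\subset\scr A_i$ by induction, starting with $\scr B_1=\scr A_1$.

Let $\scr C\subset\scr A_{i+1}$ be the inverse image of $\scr B_i$. It is stable, as $p$ is flat. It contains the square-zero ideal $\scr I=\fr n^i/\fr n^{i+1}$, which is an equivariant quasi-coherent sheaf on $Z_\red$. Write $\scr I$ as the filtered union of its invariant coherent subsheaves $\scr I_\lambda$. Choose a coherent subalgebra $\scr B\subset\scr C$ mapping onto $\scr B_i$. Then $\scr C$ is the filtered union of the coherent subalgebras $\scr B+\scr I_\lambda$.

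The scheme $\Spec\scr B$ is of finite presentation over $R$. So the composite
\[ G\times\Spec\scr C\xrightarrow{\ a\ }\Spec\scr C\longrightarrow\Spec\scr B \]
factors through $G\times\Spec(\scr B+\scr I_\lambda)$ for some $\lambda$. This means that $a^\sharp$ sends $a^{-1}\scr B$ into $p^*(\scr B+\scr I_\lambda)$. It also sends $a^{-1}\scr I_\lambda$ into $p^*\scr I_\lambda$. Hence $\scr B_{i+1}=\scr B+\scr I_\lambda$ is stable.

For large $i$ we have $\Ocal_Z\subset\scr B_i\subset\scr A$, and $\Spec\scr B_i$ is the required compactification.
\end{proof}

\section{Projective equivariant compactification}

We now produce the sections required by Proposition \ref{descent}. They come from a closed subscheme, so we need two lemmas on extending powers of a section. The group plays no role in either.

\begin{lemma}\label{thickening}
Let $L$ be a line bundle on $X$, and let $u\in H^0(X_\red,L)$ be such that $(X_\red)_u$ is affine. Then a positive power of $u$ lifts to $X$.
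\end{lemma}

\begin{proof}
A noetherian scheme with affine reduction is affine. So it suffices to lift a power of $u$ from a closed subscheme $X_0$ defined by a square-zero ideal $\scr I$. The obstruction to lifting $u^m$ is a class $\partial(u^m)\in H^1(X_0,\scr I\otimes L^m)$. Comparing $m$-th powers of local lifts of $u$ gives $\partial(u^m)=mu^{m-1}\partial(u)$. The direct limit of these cohomology groups under multiplication by $u$ is $H^1((X_0)_u,\scr I)=0$. Hence $\partial(u^m)=0$ for large $m$.
\end{proof}

\begin{lemma}\label{lifting}
Let $\ol Y$ be a compactification of $Y$ and let $\Lcal$ be an ample line bundle on $\ol Y$. Let $E\subset Y$ be a closed subscheme and $u\in H^0(E,\Lcal|_E)$. Suppose that $\ord_x(u;\Lcal)>0$ for every test point $x$ of $E$ at infinity. Then for all large $N$, the section $u^N$ is the restriction of a section of $\Lcal^N$ on $\ol Y$.
\end{lemma}

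\begin{proof}
By Serre vanishing, it is enough to extend $u^N$ to the schematic closure $\ol E$ for all large $N$. Extensions to $\ol E$ are unique, so we may work on an affine open subset $\Spec B$ of $\ol E$ where $\Lcal$ is trivial. Let $U=E\cap\Spec B$, and let $J\subset B$ be an ideal defining the complement of $U$. We view $B$ as a subring of $\Ocal(U)$, and $u$ as an element of $\Ocal(U)$.

Let $Z\subset\pdop^1_B$ be the schematic closure of the graph of $u$. By \ref{test}(i) and the hypothesis, every point of $Z$ over $V(J)$ lies on the zero section. So $Z$ misses the section at infinity. It follows that $Z=\Spec B[u]$ is finite over $B$, and that $u$ lies in the radical of $JB[u]$. The finite $B$-module $B[u]/B$ is supported on $V(J)$, so $J^cB[u]\subset B$ for some $c$. Hence $u^N\in B$ for all large $N$.
\end{proof}

The following proposition is the heart of the paper.

\begin{prop}\label{induction}
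Every polarized $G$-scheme $X$ has a bounded ample model.
\end{prop}

\begin{proof}
By noetherian induction, we may assume that $X$ is non-empty and that the statement holds for every invariant closed subscheme other than $X$.

Suppose first that $X$ is not reduced. Then $Y=X_\red$ has a model $(\ol Y,\Lcal)$ as in Lemma \ref{strict}, and we may take $\Lcal$ very ample. Choose sections $u_j$ of $\Lcal$ defining a closed immersion. Each $Y_{u_j}$ is the complement of an effective Cartier divisor in the affine scheme $\ol Y_{u_j}$, so it is affine. By Lemma \ref{thickening}, there is an $N>0$ such that all the $u_j^N|_Y$ lift to $X$. The lifts define a quasi-finite morphism, and Proposition \ref{descent} applies with $\Ncal=\Lcal^N$.

Suppose now that $X$ is reduced. Let $\nu\colon Y\to X$ be the normalization. Let $D\subset X$ and $E\subset Y$ be the closed subschemes defined by the conductor. They are invariant, because normalization and conductor commute with smooth base change. We have $D\neq X$ and
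\begin{equation}\label{conductor}
\Ocal_X=\nu_*\Ocal_Y\times_{\nu_*\Ocal_E}\Ocal_D.
\end{equation}
Proposition \ref{normal} gives an ample model $(\ol Y,\Lcal)$ of height zero. If $D$ is empty, we are done. Otherwise the induction hypothesis gives a model $(\ol D,\Mcal)$ of $D$ as in Lemma \ref{strict}. After passing to powers, we may assume that $\Lcal$ and $\Mcal$ are very ample and of degree one. Let $\ol E\subset\ol Y$ be the schematic closure of $E$, and let $\fr e$ be its ideal sheaf, which is invariant.

\emph{Step 1. Extending sections from the conductor.}
Choose sections $u_1,\ldots,u_l$ of $\Mcal$ defining a closed immersion of $\ol D$. They generate $\Mcal$. So for a test point $x$ of $E$, Lemma \ref{compare} gives
\begin{equation}\label{order}
\min_j\ \ord_x(u_j;\Lcal)=\delta(x)=h_\Lcal(x)-h_\Mcal(x)=-h_\Mcal(x).
\end{equation}
If $x$ is at infinity, then so is its image in $D$, because $E\to D$ is finite. In that case \eqref{order} is positive. By Lemma \ref{lifting}, there are an $N>0$ and sections $\widetilde u_j\in H^0(\ol Y,\Lcal^N)$ which agree with $u_j^N$ on $E$.

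Let $\fr u\subset\Ocal_{\ol Y}$ be the base ideal of the $\widetilde u_j$. By \eqref{order}, we have $v_x(\fr u)=N\delta(x)$ for test points $x$ of $E$. Using Lemma \ref{compare} again, we get
\begin{equation}\label{invariance}
v_{gx}(\fr u)=v_x(\fr u)\qquad\text{for all test points $x$ of $E$ and all $g\in G(V)$.}
\end{equation}

\emph{Step 2. Invariance away from the conductor.}
The $\widetilde u_j$ were chosen arbitrarily, so \eqref{invariance} may fail for test points of $Y$. We correct this by adding $\fr e$ to a high power of $\fr u$. Consider the following ideal sheaves on $G\times\ol Y$:
\[ \fr u_1=p^*\fr u,\qquad\fr u_2=a^*\fr u,\qquad\fr c=\fr u_1+\fr u_2,\qquad\fr e'=p^*\fr e=a^*\fr e. \]
The open subset $G\times E$ is dense in $G\times\ol E$. So by \eqref{invariance}, we may apply \ref{test}(iii) on $G\times\ol E$. For all large $M$ we obtain
\begin{equation}\label{reduction}
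\fr c^M\subset\fr u_i\,\fr c^{M-1}+\fr e'\qquad(i=1,2).
\end{equation}
Let $v$ denote the order along any morphism from the spectrum of a discrete valuation ring to $G\times\ol Y$. We claim that
\begin{equation}\label{minimum}
\min\{Mv(\fr u_i),v(\fr e')\}=\min\{Mv(\fr c),v(\fr e')\}\qquad(i=1,2).
\end{equation}
This is clear if $v(\fr u_i)=v(\fr c)$. If $v(\fr u_i)>v(\fr c)$, then \eqref{reduction} forces $v(\fr e')\leq Mv(\fr c)$, and both sides equal $v(\fr e')$.

Fix $M$ so large that, in addition, $\fr e\otimes\Lcal^{NM-1}$ is globally generated. Multiply generating sections of this sheaf by sections of $\Lcal$ which embed $\ol Y$. This gives sections $w_1,\ldots,w_b$ which generate $\fr e\otimes\Lcal^{NM}$ and define an immersion of $\ol Y\setminus\ol E$. Let $\fr b$ be the base ideal of the sections
\begin{equation}\label{sections}
\widetilde u_1^M,\ldots,\widetilde u_l^M,\ w_1,\ldots,w_b\in H^0(\ol Y,\Lcal^{NM}).
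\end{equation}
It is the unit ideal on $Y$. The left-hand sides of \eqref{minimum} are $v(p^*\fr b)$ and $v(a^*\fr b)$. Hence these two orders agree for every $v$.

\emph{Step 3. An equivariant blow-up.}
Let $\pi\colon\ol Y'\to\ol Y$ be the normalized blow-up of $\fr b$. On the normal scheme $G\times\ol Y'$, let $\fr b_1$ and $\fr b_2$ be the ideals generated by $p^*\fr b$ and $a^*\fr b$. The first is invertible, and they have the same order along every discrete valuation ring. Normality gives $\fr b_2\subset\fr b_1$. The ideal $\fr b_2\fr b_1^{-1}$ is trivial on $G\times Y$ and has order zero along every discrete valuation ring. So it is the unit ideal, by \ref{test}(i).

Thus $\fr b_2$ is invertible. By the universal properties of blow-up and normalization, $a\circ(1\times\pi)$ lifts to $G\times\ol Y'\to\ol Y'$. Therefore $\ol Y'$ is an equivariant compactification of $Y$. The line bundle
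\[ \Ncal=\fr b\Ocal_{\ol Y'}\otimes\pi^*\Lcal^{NM}\subset\pi^*\Lcal^{NM} \]
defines a model of $Y$ with $h_\Ncal\leq h_\Lcal=0$. It is generated by the sections \eqref{sections}.

\emph{Step 4. Descent.}
On $E$, each of the sections \eqref{sections} is pulled back from $D$, since it is either some $u_j^{NM}$ or zero. By \eqref{conductor}, their restrictions to $Y$ descend to sections of $L^{NM}$ on $X$. These generate $L^{NM}$. The morphism they define is quasi-finite on $D$ thanks to the $u_j$, and on $X\setminus D\simeq Y\setminus E$ thanks to the $w_j$. So it is quasi-finite, and we conclude by applying Proposition \ref{descent} to $(\ol Y',\Ncal)$.
\end{proof}

We now leave the setting of \ref{setting} and prove the results of the introduction. Some power of any ample line bundle has sections defining an immersion. So Proposition \ref{induction} proves Theorem \ref{main2} in situation (A) and Theorem \ref{main1} in situation (B).

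\begin{proof}[Proof of Theorem \ref{main2}]
By the limit theorems of \cite[\S\S 8, 9 and 17.7]{ega}, the data $G$, $X$, $a$ and $L$ descend to a finitely generated subring $R_0\subset R$. We can arrange that the group is still smooth and affine with geometrically connected fibers, and that the line bundle is still ample. Apply Proposition \ref{induction} over $R_0$ and extend scalars to $R$. We get a projective $G$-scheme containing $X$ as an invariant open subscheme, with an ample line bundle extending a power of $L$. The schematic closure of $X$ in it is invariant, as $G$ is flat.
\end{proof}

\begin{proof}[Proof of Corollary \ref{toric}]
A flat scheme of finite type over a valuation ring is of finite presentation \cite[Premi\`ere partie, Corollaire 3.4.7]{rg}, so Theorem \ref{main2} applies. The given toric variety is schematically dense in the resulting projective $\tdop$-scheme. That scheme is therefore integral and torsion free over the valuation ring, hence flat. So it is a $\tdop$-toric variety.
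\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We remove the assumptions of situation (B) one at a time.

Let $k$ be algebraically closed and $G$ smooth. Take a $G^0$-equivariant compactification $j\colon X\to Z$, and let $g_1,\ldots,g_m\in G(k)$ represent the connected components of $G$. Let $\ol X$ be the schematic closure of the image of the immersion
\[ (j\circ g_1,\ldots,j\circ g_m)\colon X\to Z^m. \]
This immersion is $G^0$-equivariant if $\gamma\in G^0$ acts on the $i$-th factor through $g_i\gamma g_i^{-1}$. For $g\in G(k)$, write $g_ig=\gamma_ig_{\sigma(i)}$ with $\gamma_i\in G^0(k)$ and $\sigma$ a permutation. The automorphism $(z_i)\mapsto(\gamma_iz_{\sigma(i)})$ of $Z^m$ extends the action of $g$. So $a$ extends over every component of $G$, and $\ol X$ is an equivariant compactification.

Let $k$ be perfect and $G$ smooth. An equivariant compactification of $X_{\ol k}$ descends to an equivariant compactification $Z$ of $X_{k'}$, for some finite extension $k'/k$. This extension is separable, so the Weil restriction $\operatorname{Res}_{k'/k}Z$ is projective. The group $G$ acts on it through $G\to\operatorname{Res}_{k'/k}G_{k'}$, and the natural map $X\to\operatorname{Res}_{k'/k}Z$ is an equivariant immersion. We take the schematic closure of its image. If $G$ is connected, we may assume that a power of $L$ extends to an ample line bundle on $Z$. The norm of this bundle is ample on $\operatorname{Res}_{k'/k}Z$ and restricts to a power of $L$.

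Algebraic groups in characteristic zero are smooth. So it remains to treat an arbitrary $G$ over a field of characteristic $\ell>0$. For large $n$, the image $G'$ of the relative Frobenius $G\to G^{(\ell^n)}$ is smooth \cite[Expos\'e VII$_{\rm A}$, 8.3]{sga3}. It acts on $X^{(\ell^n)}$. By the previous case, $X^{(\ell^n)}$ has a $G'$-equivariant compactification over the perfect closure of $k$, and hence over $k^{1/\ell^m}$ for some $m$. Transport it along the isomorphism $k^{1/\ell^m}\to k$, $c\mapsto c^{\ell^m}$. We get a compactification $P$ of $U=X^{(\ell^{n+m})}$ over $k$, equivariant under the smooth group $G''=G'^{(\ell^m)}$.

Let $G$ act on $P$ through $G\to G''$. The relative Frobenius gives an equivariant morphism $f\colon X\to P$, with image $U$ and finite over $U$. Choose an invariant coherent subsheaf $\scr F\subset f_*\Ocal_X$ which agrees with $f_*\Ocal_X$ on $U$. The ideal $\fr j$ of the reduced subscheme $P\setminus U$ is invariant under $G''$, hence under $G$. The coherent sheaf $(\scr F+\scr F\cdot\scr F)/\scr F$ vanishes on $U$, so $\fr j^c\scr F\cdot\scr F\subset\scr F$ for some $c$. Then
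\[ \scr B=\Ocal_P\cdot1+\fr j^c\scr F \]
is an invariant coherent subalgebra of $f_*\Ocal_X$, equal to it on $U$. Thus $\ol X=\Spec\scr B$ is an equivariant compactification of $X$, finite over $P$.

If $G$ is connected, so is $G'$. We may then choose $P$ with an ample line bundle extending a power of $L^{(\ell^{n+m})}$. Its pull-back to $\ol X$ is ample. It extends a power of $L$, because $f^*L^{(\ell^{n+m})}\simeq L^{\ell^{n+m}}$.
\end{proof}

\end{document}
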